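# Sharp high-frequency asymptotics for excursion probabilities of smoothed needlet transforms on the sphere

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the supremum of a smoothed Hermite transform, of order $q$, of a Gaussian needlet field on the sphere. Marinucci and Vadlamani showed that, for a fixed level and a fixed smoothing kernel, its tail is asymptotically close to the expected Euler characteristic of a Gaussian field. We let both the level and the degree of the kernel grow with the frequency, and we prove a Cramér-corrected Euler characteristic formula with an explicit relative error. For $q\ge3$ we find the level at which this formula breaks down, including the constant, and we determine the logarithmic asymptotics of the tail at all higher levels. The proofs combine a local limit theorem under log-concave tilted measures with a decomposition of the needlet field into a bulk and a few spikes.

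## 1. Introduction

### 1.1. Motivations and general framework

Let $T=\sum_\ell T_\ell$ be a centred isotropic Gaussian field on $S^2$ with angular power spectrum $\{C_\ell\}$. Fix $B>1$ and a nonzero smooth window $b$ supported in $[B^{-1},B]$. The needlet field at scale $j$ is $\beta_j=\sum_\ell b(\ell/B^j)T_\ell$. A tilde will denote normalization to unit variance. For $q\ge2$, consider

$$g_{j;q}(x)=\int_{S^2}K_j(\langle x,y\rangle)H_q(\tilde\beta_j(y))\,dy,\qquad K_j=\sum_{\ell=1}^{L_j}\frac{2\ell+1}{4\pi}\kappa_j(\ell)P_\ell ,$$

where $H_q$ and $P_\ell$ are the Hermite and Legendre polynomials. For $q=2,3,4$ these fields measure the local power, skewness and kurtosis of a map. The statistic

$$M_j=\sup_{x\in S^2}\tilde g_{j;q}(x)$$

is therefore natural in searches for asymmetries of the cosmic microwave background.

A Gaussian field with the covariance of $\tilde g_{j;q}$ has excursion sets with expected Euler characteristic [AT]

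$$\mathcal E_j(u)=2(1-\Phi(u))+2\lambda_{j;q}u\phi(u),\qquad \lambda_{j;q}=\tfrac12\mathbb E|\nabla\tilde g_{j;q}(x)|^2 .$$

The main theorem of Marinucci and Vadlamani [MV] concerns a kernel that does not depend on $j$, and it assumes that $\operatorname{Var}g_{j;q}\asymp B^{-2j}$. It states that, for some $\alpha'>1$ and all large $u$,

$$\limsup_{j\to\infty}|\mathbb P(M_j>u)-\mathcal E_j(u)|\le e^{-\alpha'u^2/2}.\tag{1}$$

The proof uses compactness and gives no rate in $j$. For each fixed $j$, moreover, the tail of $M_j$ is much heavier than Gaussian. So (1) does not say which $p$-values can be trusted at a given resolution. It also excludes windows that shrink as the resolution improves. This paper addresses both points.

### 1.2. Main result

Write

$$N=B^j,\qquad L=L_j,\qquad n=N/L .$$

Thus $n^2$ is the order of the number of correlation cells of $\beta_j$ in one smoothing window. We allow every fixed kernel, and also localized kernels of degree up to $N^{1-\delta}$. No assumption on the variance is needed. Put $m=2$ if $K_j$ is even and $m=1$ otherwise.

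Theorem 15 shows that, for each $\eta\in(0,1)$,

$$\mathbb P(M_j>u)=\frac1m\,\mathcal E_j(u)\,e^{S_j(u)}\Big\{1+O\Big(\frac un+e^{-cu^2}\Big)\Big\}.\tag{2}$$

This holds uniformly for $u\ge\max\{1,(2+\eta)\sqrt{\log L}\}$, up to $u=cn$ when $q=2$ and up to $u=(1-\eta)u_j^*$ when $q\ge3$. The correction depends only on the law of $X=\tilde g_{j;q}(x)$:

$$S_j(u)=\begin{cases}u^2/2-\sup_t\{tu-\log\mathbb Ee^{tX}\},&q=2,\\[2pt] \operatorname{cum}_3(X)\,u^3/6+\operatorname{cum}_4(X)\,u^4/24,&q\ge3.\end{cases}\tag{3}$$

The critical level is

$$u_j^*=\frac{q-1}{q-2}\Big(\frac{q-2}{q}\Big)^{q/(2q-2)}\omega_j^{-1/(q-1)}\asymp n^{1/(q-1)}.\tag{4}$$

Here $\omega_j$ is the maximum of $(\operatorname{Var}g_{j;q})^{-1/2}\int K_j(\langle x,y\rangle)h(y)^q\,dy$ over the unit ball of the Cameron–Martin space of $\tilde\beta_j$.

The level $u_j^*$ is exact. For $q\ge3$ and any $c_0>0$ we prove, uniformly over all $u\ge c_0u_j^*$, that

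$$-\log\mathbb P(M_j>u)\sim I_j(u):=\min_{r\ge0}J_u(r),\qquad J_u(r)=\frac{r^2}2+\frac{(u-\omega_jr^q)_+^2}2 .\tag{5}$$

Above $(1+\eta)u_j^*$, the Euler characteristic formula underestimates the tail by a factor of at least $e^{cu^2}$. The constant $2$ at the lower end of the range is also optimal when $L\to\infty$.

Fixing $K$ and $u$ in (2) recovers (1), with one correction. For an even kernel the field takes equal values at antipodal points, and $\mathcal E_j$ in (1) must be halved.

Several earlier results are related to ours. The Gaussian Euler characteristic approximation was justified in [TTA]. Quantitative normal approximations with absolute errors are known for needlet polyspectra [CM], for maxima of Wiener functionals [Ko] and for densities of chaos vectors [CCL]. Maxima of approximately Gaussian fields at growing levels are studied in [CL, NSY].

The form of the correction in (2) goes back to Rabinowitz and Siegmund [RS] and to Chamandy, Worsley, Taylor and Gosselin [CWTG]. The latter compute tilted Euler characteristic densities for sums of i.i.d. fields, at levels corresponding to $o(n^{1/2})$, and Lemma 12 follows their scheme. Here there are no independent summands, there are no exponential moments when $q\ge3$, and we estimate the excursion probability itself.

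For a single chaos variable, relative errors have been obtained by cumulants [SS, ST] and by Wasserstein bounds [FK]. In our setting the range of [FK] does not go beyond order $n^{1/q}$, while an i.i.d. example in [ST] identifies $n^{1/(q-1)}$ as a barrier. The shape of the rate in (5) is that of Nagaev's theorem for i.i.d. stretched-exponential summands [Na]. The same transition has been derived in the physics literature for time averages of powers of Gaussian processes [Sm, VM]. For fixed $j$ and $u\to\infty$, (5) reduces to Borell's theorem on tails of Gaussian chaos [Bo].

### 1.3. Plan of the paper

Section 2 lists the standard tools. Section 3 states the assumptions and studies the covariance of $g_{j;q}$. Section 4 proves a local limit theorem under tilted measures, and Section 5 treats the spikes of the needlet field. Section 6 contains the main theorem. A variance estimate is proved in the Appendix.

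## 2. Background: Polynomials and Gaussian analysis

Throughout, $j$ is large, and the indices $j,q$ are mostly omitted. Positive constants $c,C$ do not depend on $j$, on the level, or on the parameters $A,\theta$ of Section 4. We write $O(N^{-\infty})$ for a quantity that is $O(N^{-k})$ for every $k$.

### 2.1. Polynomials on the sphere

Bernstein's inequality states that a spherical polynomial $P$ of degree at most $\ell$ satisfies $\|\nabla^kP\|_\infty\le C_k\ell^k\|P\|_\infty$, with $C_1=1$.

If $z(t)$ is a unit-speed geodesic, then $t\mapsto K(\langle z(t),\cdot\rangle)$ is an $L^p$-valued trigonometric polynomial of degree at most $L$ and of constant norm. The one-dimensional Bernstein inequality and duality give

$$\|\partial_t^kK(\langle z(t),\cdot\rangle)\|_{L^p}\le L^k\|K(\langle z,\cdot\rangle)\|_{L^p},\qquad1\le p\le\infty.\tag{6}$$

We also use the bound $|P_\ell(\cos\vartheta)|\le(\ell\sin\vartheta)^{-1/2}$ and the locally uniform convergence of $P_\ell(\cos(x/\ell))$ to the Bessel function of order zero [Sz]. By compactness they imply

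$$\sup\{|P_\ell(\cos\vartheta)|:\ \ell\ge1,\ \ell\sin\vartheta\ge s\}<1\qquad(s>0).\tag{7}$$

### 2.2. Gaussian and log-concave measures

Let $\xi$ be a standard Gaussian vector in a Euclidean space $\mathcal H$. Let $D$ be the gradient on $\mathcal H$ and $\mathcal O=\Delta-\langle\xi,D\rangle$ the Ornstein–Uhlenbeck operator. On polynomials of degree at most $k$, its pseudo-inverse $\mathcal O^{-1}$ is a polynomial in $\mathcal O$ whose coefficients depend only on $k$. Integration by parts gives

$$\mathbb E[(X-\mathbb EX)G]=\mathbb E\langle DG,-D\mathcal O^{-1}X\rangle .\tag{8}$$

For a polynomial $F$, put $\mathcal T_FX=\langle DF,-D\mathcal O^{-1}X\rangle$. The Nourdin–Peccati formula [NP1] states that

$$\operatorname{cum}_{k+1}(F)=k!\,\mathbb E[\mathcal T_F^kF].\tag{9}$$

Finally, consider a probability density $e^{-V}$ on $\mathcal H$ with $D^2V\ge\frac12I$. By Caffarelli's theorem [Ca], it is a $\sqrt2$-Lipschitz image of the standard Gaussian law. Gaussian concentration and the Maurey–Pisier inequality [Pi] therefore give, under this density,

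$$\mathbb P(|\langle\xi-\mathbb E\xi,e\rangle|>s)\le2e^{-s^2/4}\quad(|e|=1),\qquad\|X-\mathbb EX\|_p\le C_p\|DX\|_p .\tag{10}$$

The constants do not depend on the dimension.

## 3. Gaussian subordinated fields

### 3.1. Assumptions

The first condition is the spectral assumption of [MV].

**Condition 1.** $C_\ell=G(\ell)\ell^{-\alpha}$, where $\alpha>2$, $c\le G\le C$ and $|G^{(k)}(x)|\le C_kx^{-k}$ for $k\ge1$.

**Condition 2.** One of the following holds.

(a) $K_j=K\neq0$ and $L_j=L$ do not depend on $j$.

(b) $L\to\infty$, $L\le N^{1-\delta}$ for some $\delta>0$, and
$$\int_{S^2}|K_j(\langle x,y\rangle)|\,dy\le C,\qquad\max K_j\ge cL^2 .$$
Moreover, either every $K_j$ is even, or $\sum_{\ell\text{ odd}}(2\ell+1)\kappa_j(\ell)^2\ge cL^2$ for all $j$.

The inequalities in (b) also hold in case (a), because a nonzero kernel of mean zero takes positive values. An example of (b) is the needlet-type kernel $\kappa_j(\ell)=k(\ell/L)$, with $k\ge0$ smooth, nonzero, constant near $0$ and zero on $[1,\infty)$.

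Let $\rho$ be the covariance of $\tilde\beta_j$. Under Condition 1, $|\rho(x,y)|\le C_k(1+N\operatorname{dist}(x,y))^{-k}$ for every $k$; see [BKMP] and [MV, Section 5]. Hence

$$\int|\rho(x,y)|\,dy\le CN^{-2},\qquad\int|\rho(x,y)|\operatorname{dist}(x,y)\,dy\le CN^{-3}.\tag{11}$$

Write $\tilde\beta_j(y)=\langle\xi,e_y\rangle$, where the unit vectors $e_y$ span $\mathcal H$ and $\langle e_x,e_y\rangle=\rho(x,y)$. Then $\dim\mathcal H\le CN^2$, and rotations act isometrically on $\mathcal H$.

We identify $h\in\mathcal H$ with the polynomial $h(y)=\langle h,e_y\rangle$, which has degree at most $BN$. In particular $\xi(y)=\tilde\beta_j(y)$. Writing $|h|$ for the norm of $\mathcal H$, we have

$$\|h\|_\infty\le|h|,\qquad\int h(y)^2dy\le CN^{-2}|h|^2,\qquad\|h\|_\infty\le2\max_{y\in\mathcal X}|h(y)|.\tag{12}$$

The second bound follows from (11) and Schur's test. The third follows from Bernstein's inequality, for a suitable net $\mathcal X$ of at most $CN^2$ points.

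### 3.2. Covariances

Put $\gamma_\ell=\int\rho(x,y)^qP_\ell(\langle x,y\rangle)\,dy$. The next lemma is proved in the Appendix.

**Lemma 3.** *Uniformly for $0\le\ell\le L$, we have $\gamma_\ell\asymp N^{-2}$.*

By the Funk–Hecke formula, the covariance of $g$ is $q!\sum_\ell\frac{2\ell+1}{4\pi}\kappa(\ell)^2\gamma_\ell P_\ell$. Condition 2 gives $|\kappa(\ell)|\le C$ and, by Cauchy–Schwarz, $\sum(2\ell+1)\kappa(\ell)^2\ge cL^2$. Thus $\operatorname{Var}g\asymp n^{-2}$. The covariance of $\tilde g$ is

$$\Gamma(x,y)=\sum_{\ell=1}^Lv_\ell P_\ell(\langle x,y\rangle),\qquad\sum_\ell v_\ell=1,\qquad v_\ell\asymp\frac{\ell\,\kappa(\ell)^2}{L^2}\le\frac{C\ell}{L^2}.\tag{13}$$

With $\mu_\ell=\ell(\ell+1)$, it follows that $\lambda=\frac12\sum v_\ell\mu_\ell\asymp L^2$.

Let $\operatorname{dist}_*$ denote $\operatorname{dist}$ if $m=1$, and $\min(\operatorname{dist},\pi-\operatorname{dist})$ if $m=2$.

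**Lemma 4.** *We have $\int\Gamma(x,y)^2dy\le CL^{-2}$. For each $s\in(0,1)$ there is $c>0$ such that $\Gamma(x,y)\le1-c$ whenever $\operatorname{dist}_*(x,y)\ge s/L$.*

*Proof.* The integral equals $4\pi\sum v_\ell^2/(2\ell+1)\le CL^{-2}$.

For small $c'$, the degrees $\ell\ge c'L$ carry a $v$-mass bounded below. When $m=1$, so do the odd degrees among them. If $s/L\le\operatorname{dist}(x,y)\le\pi-s/L$, apply (7) to these degrees. If $m=1$ and $\operatorname{dist}(x,y)>\pi-s/L$, Bernstein's inequality gives $P_\ell(\langle x,y\rangle)\le0$ for odd $\ell\le L$. ∎

Call a random vector $F$ of bounded dimension $d$ *admissible* if

$$F=n\int w(y)H_q(\xi(y))\,dy,\qquad\|w\|_{L^1}\le C,\quad\|w\|_\infty\le CL^2 .$$

We shall often use that $n\|w\|_\infty\le CN^2/n$. The variable $\tilde g(z)$ is admissible, and we call its weight $w_z$. By (6), $L^{-1}\nabla\tilde g(z)$ and $L^{-2}\nabla^2\tilde g(z)$ are admissible too.

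**Lemma 5.** *For each $z$ there is an admissible $F\in\mathbb R^d$, $3\le d\le6$, with identity covariance, such that*

$$\tilde g(z)=F_1,\qquad\nabla\tilde g(z)=\sqrt\lambda\,(F_2,F_3),\qquad\nabla^2\tilde g(z)=\lambda\,(Y(F)-F_1I).$$

*Here $Y$ is a linear map of bounded norm that involves only the coordinates $4,\dots,d$, and $\mathbb E\det Y(F)=\lambda^{-1}-1$.*

*Proof.* Put $Y=\lambda^{-1}\nabla^2\tilde g(z)+\tilde g(z)I$, and let $Y^0$ be its traceless part. Consider the six variables given by $\tilde g(z)$, $\operatorname{tr}Y$, the two components of the gradient and the two components of $Y^0$. They are pairwise uncorrelated, by invariance under rotations about $z$ and the identity $\mathbb E[\tilde g\Delta\tilde g]=-2\lambda$. Within each of the last two pairs the variances agree. Bochner's formula gives

$$\mathbb E(\operatorname{tr}Y)^2=\lambda^{-2}\sum v_\ell(\mu_\ell-2\lambda)^2,\qquad\mathbb E\|Y^0\|_{HS}^2=\tfrac12\lambda^{-2}\sum v_\ell\mu_\ell(\mu_\ell-2).$$

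Since $\det Y=\frac14(\operatorname{tr}Y)^2-\frac12\|Y^0\|^2_{HS}$, we get $\mathbb E\det Y=\lambda^{-1}-1$.

Both displayed quantities are bounded. In case (a), each is either identically zero or bounded below, by (13). In case (b), both are bounded below, because $\{\ell:|\mu_\ell-x|\le sL^2\}$ has $v$-mass at most $C(s+1/L)$ for all $x$ and $s$. To obtain $F$, discard the vanishing components and normalize the others. ∎

### 3.3. The critical level

Let $Q_z(h)=n\int w_z(y)h(y)^qdy$. Then $\omega=\max_{|h|=1}Q_z(h)$ does not depend on $z$.

**Lemma 6.** *Let $q\ge3$ and $\eta\in(0,1)$. Then $\omega\asymp1/n$. For $0<u\le(1-\eta)u^*$ and all $r\ge0$,*

$$J_u(r)\ge u^2/2+\eta u^*\min(\omega r^q,u).\tag{14}$$

*For $u\ge(1+\eta)u^*$ we have $I(u)\le(1-c)u^2/2$, with $c=c(\eta)>0$.*

*Proof.* The bound $\omega\le C/n$ follows from (12). Let $y_0$ maximize $w_z$. The function $w_z$ is $CL^3$-Lipschitz, so (11) and Lemma 3 give

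$$Q_z(e_{y_0})\ge nw_z(y_0)\gamma_0-CnL^3N^{-3}\ge c/n-C/n^2 .$$

By calculus, (4) is equivalent to $u^*=\min_{r>0}\frac12(\omega^{-1}r^{2-q}+\omega r^q)$. The minimizer $r_*$ satisfies $\omega r_*^q=\frac{q-2}{q-1}u^*$. If $\omega r^q\le u$, then

$$2J_u(r)-u^2=r^2+\omega^2r^{2q}-2u\omega r^q\ge2(u^*-u)\omega r^q .$$

For larger $r$, the function $J_u$ is increasing. This proves (14).

Finally, $J_{u^*}(r_*)=(u^*)^2/2$, and hence

$$2J_{su^*}(s^{1/q}r_*)=(su^*)^2-(s^2-s^{2/q})r_*^2 .$$

Since $r_*\asymp u^*$, the last claim follows on taking $s\ge1+\eta$. ∎

## 4. Tilted measures

### 4.1. Confinement

For $q\ge3$, admissible variables have no exponential moments. We therefore penalize large values of the needlet field before tilting.

Fix a smooth, even, convex function $\chi$ that vanishes on $[-1,1]$ and has $\chi''(s)=|s|^q$ for $|s|\ge2$. For $A\ge\log N$ put

$$U=N^2A^2\int\chi(\xi(y)/A)\,dy,\qquad d\mathbb P^A=e^{-U}d\mathbb P,\qquad\theta_A=c_*n/A^{q-2},$$

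where $c_*$ is a small constant. For $q=2$ put $A=\infty$, $U=0$ and $\theta_A=c_*n$. The measure $\mathbb P^A$ is rotation invariant, is at most $\mathbb P$, and agrees with $\mathbb P$ on $\{\|\xi\|_\infty\le A\}$.

For an admissible $F$ and $|\theta|\le\theta_A$, define

$$\Lambda(\theta)=\log\mathbb E^Ae^{\theta\cdot F},\qquad d\mathbb P_\theta=e^{\theta\cdot F-\Lambda(\theta)}d\mathbb P^A .$$

In this section $\|\cdot\|_p$ is the norm of $L^p(\mathbb P_\theta)$, for $p<\infty$.

**Lemma 7.** *If $c_*$ is small enough, $\mathbb P_\theta$ is well defined and satisfies (10). Moreover $\sup_y\|\xi(y)\|_p\le C_p$, and both $\mathbb P_\theta(\|\xi\|_\infty>A)$ and $\|DU\|_p$ are $O(N^{-\infty})$.*

*Proof.* Terms involving $\chi$ are omitted when $q=2$. We have

$$D^2(U-\theta\cdot F)=\int\big[N^2\chi''(\xi(y)/A)-n\,\theta\cdot w(y)H_q''(\xi(y))\big]\,e_y\otimes e_y\,dy .$$

The second term in the bracket has modulus at most $Cc_*N^2\max(1,|\xi(y)|/A)^{q-2}$. So the bracket is at least $-C'c_*N^2$. By (12), the Hessian is at least $-\frac12I$ for small $c_*$, and (10) applies.

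Integration by parts gives $\mathbb E_\theta\xi=\mathbb E_\theta D(\theta\cdot F-U)$, that is,

$$\mathbb E_\theta\xi(x)=\int\rho(x,y)\,\mathbb E_\theta\big[n\,\theta\cdot w(y)H_q'(\xi(y))-N^2A\chi'(\xi(y)/A)\big]dy .$$

Suppose that $\|\mathbb E_\theta\xi\|_\infty\le1$. Then (10) and (11) bound the modulus of the right side by $C|\theta|/n+Ce^{-cA^2}\le\frac12$. The function $\theta\mapsto\|\mathbb E_\theta\xi\|_\infty$ is continuous, and it vanishes at $0$ because $U$ is even. Hence it never exceeds $\frac12$.

The variables $\xi(y)$ are thus uniformly sub-Gaussian under $\mathbb P_\theta$. The remaining claims follow from a union bound over $\mathcal X$ and from $|A\chi'(s/A)|\le C|s|^{q+1}\mathbf 1_{\{|s|>A\}}$. ∎

### 4.2. Moments under the tilt

Call a polynomial *tame* if it is a sum of boundedly many terms

$$\int\xi(y_1)\cdots\xi(y_k)\,\nu(dy_1,\dots,dy_k).$$

Here $k$ is bounded, the total variation measure $|\nu|$ has mass at most $C$, and each one-point marginal of $|\nu|$ is at most $CL^2dy$. The case $k=0$ means a bounded constant. If $F$ is admissible, each $F_i/n$ is tame, with measures supported on diagonals.

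**Lemma 8.** *If $X$ and $X'$ are tame, so are $\mathcal O^{-1}X$, $n^2\langle DX,DX'\rangle$ and $n\mathcal T_{F_i}X$. Moreover,*

$$\|X\|_p\le C_p,\qquad\|DX\|_p+\|X-\mathbb E_\theta X\|_p\le C_p/n,\tag{15}$$

$$\mathbb E_\theta X=\mathbb EX+\sum_i\theta_i\,\mathbb E_\theta\mathcal T_{F_i}X+O(N^{-\infty}).\tag{16}$$

*Proof.* The operator $\mathcal O$ multiplies a monomial by $-k$ and adds terms in which a pair $\xi(y_i)\xi(y_l)$ is replaced by $\rho(y_i,y_l)$. Since $|\rho|\le1$, it preserves tameness. Hence so does $\mathcal O^{-1}$.

The terms of $n^2\langle DX,DX'\rangle$ come from the measures $n^2\rho(y_i,y_l')\,\nu(dy)\nu'(dy')$. By (11),

$$n^2\int|\rho(y_i,y'_l)|\,|\nu'|(dy')\le Cn^2L^2N^{-2}=C,$$

and symmetrically with $\nu$ in place of $\nu'$. So the total variation of such a measure has $y$-marginal at most $C|\nu|$ and $y'$-marginal at most $C|\nu'|$. This proves the tameness claims.

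The first bound in (15) follows from Lemma 7 and the inequalities of Hölder and Minkowski. Apply it to $n^2|DX|^2$ and use (10) to get the second. For (16), take $G=e^{\theta\cdot F-U}$ in (8) and use the bound on $DU$. ∎

Let $\tau_{il}=\mathcal T_{F_i}F_l=q^{-1}\langle DF_i,DF_l\rangle$. These variables are tame, and $\mathbb E\tau=\operatorname{Cov}F$. By (16),

$$\mathbb E_\theta F=(\mathbb E_\theta\tau)\theta+O(N^{-\infty}),\qquad\mathbb E_\theta\tau=\operatorname{Cov}F+O(|\theta|/n)+O(N^{-\infty}).\tag{17}$$

For scalar $F$, each $n^{k-1}\mathcal T_F^kF$ is tame. So (9) gives $\operatorname{cum}_3F=O(n^{-1})$ and $\operatorname{cum}_4F=O(n^{-2})$. Iterating (16), we obtain for $|t|\le\theta_A$

$$\Lambda'(t)=t\operatorname{Var}F+\frac{t^2}2\operatorname{cum}_3F+\frac{t^3}6\operatorname{cum}_4F+O(t^4/n^3)+O(N^{-\infty}).\tag{18}$$

Also $\Lambda(0)=O(N^{-\infty})$. If $\operatorname{Var}F\le1$, Markov's inequality therefore gives

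$$\mathbb P^A(F\ge v)\le2\exp(-tv/2+Ct^3/n),\qquad0\le t\le\min(v,\theta_A).\tag{19}$$

### 4.3. A local limit theorem

Let $\phi_d$ be the standard Gaussian density on $\mathbb R^d$, and put $\varepsilon_\theta=(1+|\theta|)/n$. In the next proof, the use of Sobolev embedding to bound a density is a standard device of Malliavin calculus; see [Sh].

**Proposition 9.** *Let $F$ be admissible with $\operatorname{Cov}F=I$, and let $c_*$ be small enough. Under $\mathbb P_\theta$, the law of $Z=F-\mathbb E_\theta F$ is the sum of a positive measure of mass $O(N^{-\infty})$ and a measure with a density $f\ge0$. For every $p$,*

$$|f(y)-\phi_d(y)|\le C_p\,\varepsilon_\theta\,(1+|y|)^{-p},\qquad y\in\mathbb R^d .$$

*Proof.* By (15) and (17), for every $p$,

$$\|Z\|_p+\|DF\|_p\le C_p,\qquad\|D\tau\|_p+\|\tau-\mathbb E_\theta\tau\|_p\le C_p/n,\qquad\|\tau-I\|_p\le C_p\varepsilon_\theta .\tag{20}$$

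Also $\|\mathbb E_\theta\tau-I\|\le\frac18$. Let $\psi\in[0,1]$ be a fixed smooth function of $\tau$, equal to $1$ when $\|\tau-I\|\le\frac14$ and supported in $\|\tau-I\|<\frac12$. Since $n$ is at least a power of $N$, (20) gives $\mathbb P_\theta(\psi\ne1)=O(N^{-\infty})$. Put $k=d+1$, and let $\nu$ be the law of $Z$ under $\psi^k\mathbb P_\theta$. It suffices to show that $\nu$ has a density with the stated bound.

On the support of $\psi$, let $V_i=q^{-1}\sum_l(\tau^{-1})_{il}DF_l$, so that $\langle V_i,DF_l\rangle=\delta_{il}$. Integrate by parts along $\psi^kV_i$, using $\mathcal OF=-qF$. For a test function $\varphi$ this gives

$$\mathbb E_\theta[\psi^k\partial_i\varphi(Z)]=\mathbb E_\theta[\varphi(Z)(\psi^kZ_i+\psi^{k-1}R_i)],$$

where

$$R_i=\psi\Big[(\tau^{-1}F-\theta-Z)_i-\frac1q\sum_l\langle D(\tau^{-1})_{il},DF_l\rangle+\langle V_i,DU\rangle\Big]-k\langle V_i,D\psi\rangle .$$

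By (17),

$$\tau^{-1}F-\theta=\tau^{-1}\big(Z-(\tau-\mathbb E_\theta\tau)\theta+O(N^{-\infty})\big).$$

So (20) and Lemma 7 yield $\|R\|_p\le C_p\varepsilon_\theta$.

Let $s(y)$ be the conditional mean of $R/\psi$ given $Z=y$, under $\psi^k\mathbb P_\theta$. We have shown that $\nabla\nu=-(y+s(y))\nu$ in the sense of distributions. Jensen's inequality gives

$$\int(1+|y|)^{pk}|s(y)|^k\,d\nu\le\mathbb E_\theta\big[(1+|Z|)^{pk}|R|^k\big]\le C_p\varepsilon_\theta^k .\tag{21}$$

A finite measure whose gradient is a finite measure is absolutely continuous. Thus $\nu$ has a density $f\in W^{1,1}$ with $\nabla f=-(y+s)f$. By the chain rule, (20) and (21), $f^{1/k}$ is bounded in $W^{1,k}$. Since $k>d$, the density $f$ is continuous and $f\le C$.

Now $\nabla(f/\phi_d)=-sf/\phi_d$. Apply Morrey's inequality on the ball of radius $|y|$ about $0$. Using (21) and $f\le C$, we get

$$\Big|\frac{f(y)}{\phi_d(y)}-\frac{f(0)}{\phi_d(0)}\Big|\le C_p\varepsilon_\theta(1+|y|)\sup_{|x|\le|y|}\frac{(1+|x|)^{-p}}{\phi_d(x)}\le C_p'\varepsilon_\theta\frac{(1+|y|)^{1-p}}{\phi_d(y)} .$$

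Multiply by $\phi_d(y)$ and integrate, with $p>d+1$. This shows that $f(0)/\phi_d(0)=1+O(\varepsilon_\theta)$, and the claim follows. ∎

## 5. Large values of the needlet field

This section treats the configurations that $\mathbb P^A$ suppresses. For the upper bound we separate the spikes from the bulk by a discrete version of $\ell^1$-penalized least squares. The lower bound uses a Cameron–Martin shift, as in [Bo].

**Proposition 10.** *Let $q\ge3$, and fix $c_0>0$ and $\delta_1\ge0$. Put $a=(nu)^{1/q}$. As $j\to\infty$, uniformly for $u\ge c_0n^{1/(q-1)}$,*

$$\log\mathbb P(M>u,\ \|\xi\|_\infty\ge2\delta_1a)\le-(1-o(1))\min_{r\ge\delta_1a}J_u(r),\tag{22}$$

$$\log\mathbb P(\tilde g(z)>u)\ge-(1+o(1))I(u).\tag{23}$$

*Proof.* In this range $cn^{1/(q-1)}\le a\le Cu$, so $\log N=o(a^2)$. Put $r_0=(u/\omega)^{1/q}\asymp a$, and let $J^*$ be the minimum in (22). By considering separately $\omega r^q\ge u/2$ and $\omega r^q<u/2$, we see that $I(u)\asymp J^*\asymp a^2$.

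Fix $\sigma\in(0,\frac14)$ and a large constant $R$ with $J^*\le R^2a^2/2$. The constant $\epsilon>0$ will be small in terms of $\sigma$ and $R$. Put $s=\epsilon a$.

*Step 1: the effect of a shift.* Suppose that $\|\xi\|_\infty\le3s$, $|h|\le Ra$ and $\|h\|_{L^1}\le C_Ra/(\epsilon N^2)$. We claim that, for all $z$,

$$|\tilde g(z;\xi+h)-\tilde g(z;\xi)-Q_z(h)|\le C'_R\,\epsilon u\le\sigma^2u/2.\tag{24}$$

Expand $H_q(x+y)=\sum_i\binom qiH_{q-i}(x)y^i$. Up to constants depending on $R$, the term $i=1$ contributes at most

$$\frac{N^2}n(\epsilon a)^{q-1}\frac a{\epsilon N^2}=\epsilon^{q-2}u .$$

By (12), a term with $2\le i\le q-1$ contributes at most $(N^2/n)(\epsilon a)^{q-i}a^iN^{-2}=\epsilon^{q-i}u$. This proves (24).

*Step 2: decomposition.* A *word* of length $k\ge0$ is a list $x_1,\dots,x_k$ of vectors from $\{\pm e_y:y\in\mathcal X\}$. Its *value* is $h=s\sum_ix_i$. Given $\xi$, choose a word minimizing $|\xi-h|^2+2ks^2$, and put $\zeta=\xi-h$.

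Appending a letter $x$ cannot lower the objective, so $\langle\zeta,x\rangle\le3s/2$. Deleting a letter $x_i$ cannot lower it either, so $\langle\zeta,x_i\rangle\ge s/2$. Thus

$$\|\zeta\|_\infty\le3s,\qquad\langle\zeta,h\rangle\ge ks^2/2 .$$

The Gaussian density at $\zeta+h$ is $e^{-\langle\zeta,h\rangle-|h|^2/2}$ times the density at $\zeta$. So, for every Borel set $E\subset\mathcal H$,

$$\mathbb P(\xi\in E)\le\sum_{\text{words}}e^{-ks^2/2}\,e^{-|h|^2/2}\,\mathbb P(\xi+h\in E,\ \|\xi\|_\infty\le3s).\tag{25}$$

There are at most $(CN^2)^k\le e^{ks^2/4}$ words of length $k$. Hence $\sum_{\text{words}}e^{-ks^2/2}\le2$, and the words with $k>2R^2/\epsilon^2$ or $|h|>Ra$ contribute at most $4e^{-R^2a^2/2}$ to (25). All other words satisfy the hypotheses of Step 1, since (11) gives $\|h\|_{L^1}\le CksN^{-2}$.

*Step 3: the upper bound.* Let $E$ be the event in (22). Consider one of the remaining words, and put $r=|h|$. Its term in (25) vanishes unless $r\ge\delta_1a$, provided that $3\epsilon\le\delta_1$ when $\delta_1>0$. For $r\ge\delta_1a$ we show that

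$$e^{-r^2/2}\,\mathbb P(\xi+h\in E,\ \|\xi\|_\infty\le3s)\le CN^6e^{-(1-\sigma)^3J^*}.\tag{26}$$

If $u-\omega r^q\le\sigma u$, then $r^2/2\ge(1-\sigma)J_u(\max(r,r_0))$, and (26) follows.

Otherwise put $v=u-\omega r^q-\sigma^2u$, so that $v\ge(1-\sigma)(u-\omega r^q)\ge\sigma u/2$. On the event in (26), inequality (24) gives $M(\xi)>v+\sigma^2u/2$. On the same event, $\|\tilde g(\cdot\,;\xi)\|_\infty\le Cna^q=Cn^2u$. By Bernstein's inequality, $\tilde g(z;\xi)\ge v$ at some point of a fixed $N^{-3}$-net, which has at most $CN^6$ points.

Apply (19) with $A=3s$ and $t=\min\{v,\,4R^2a^2/(\sigma u)\}$. This is allowed for small $\epsilon$, because

$$tA^{q-2}\le4R^2\sigma^{-1}(3\epsilon)^{q-2}n .$$

Since $t/n\le c_*/A\to0$, the probability in (26) is at most

$$CN^6e^{-(1-\sigma)tv/2}\le CN^6\exp\{-(1-\sigma)\min(v^2/2,R^2a^2)\}.$$

This proves (26). Summing in (25) and letting $\sigma\downarrow0$ gives (22).

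*Step 4: the lower bound.* Let $h$ be a unit vector with $Q_z(h)=\omega$. The Lagrange equation reads

$$h=\int\varphi(y)e_y\,dy,\qquad\varphi=\omega^{-1}nw_zh^{q-1}.$$

As $q-1\ge2$, (12) gives $\|\varphi\|_{L^1}\le C$. Hence $\|h\|_{L^1}\le CN^{-2}$ and $|\langle\xi,h\rangle|\le C\|\xi\|_\infty$.

Let $r\le r_0$ minimize $J_u$, and put $v=u-\omega r^q\ge0$. Both $r$ and $v$ are $O(a)$. Define $r'$ by $\omega r'^q=\omega r^q+3\sigma u$, so that $r'\le r+C\sigma^{1/q}a$. Shifting by $r'h$ and using (24), we get

$$\mathbb P(\tilde g(z)>u)\ge e^{-r'^2/2-C\epsilon a^2}\,\mathbb P(\tilde g(z)>v-2\sigma u,\ \|\xi\|_\infty\le s).\tag{27}$$

Take $A=s$ and $F=\tilde g(z)$. Let $t=v$ if $v>\sigma u$, and $t=0$ otherwise. Then $t\le v^2/(\sigma u)\le Ca^2/(\sigma u)\le\theta_A$ for small $\epsilon$.

Under $\mathbb P_t$, the variable $F$ has mean $t+o(a)$ and bounded variance, by (17) and (15). With Lemma 7, this shows that the event $\{|F-t|\le\epsilon a,\ \|\xi\|_\infty\le s\}$ has $\mathbb P_t$-probability at least $\frac12$. It is contained in the last event of (27), since $\epsilon a<\sigma u$. On it, (18) gives

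$$d\mathbb P/d\mathbb P_t=e^{\Lambda(t)-tF}\ge e^{-v^2/2-C\epsilon a^2}.$$

Therefore $\log\mathbb P(\tilde g(z)>u)\ge-I(u)-C(\sigma^{1/q}+\epsilon)a^2$, which proves (23). ∎

**Remark 11.** The proof explains the two terms of $J_u(r)$. A spike of Cameron–Martin norm $r$ costs $r^2/2$ and raises the field by at most $\omega r^q$. The bulk supplies the rest of the excursion at the Gaussian price.

## 6. Asymptotics for the excursion probabilities

Fix $\eta\in(0,1)$. For $q\ge3$ take $A=\delta_0n^{1/(q-1)}$, with $\delta_0$ a constant so small that $\theta_A\ge4u^*$. In Sections 6.1 and 6.2 we assume

$$u\ge u_0,\qquad u\ge(2+\eta/2)\sqrt{\log L},\qquad u\le\begin{cases}2c_\eta n,&q=2,\\u^*,&q\ge3,\end{cases}\tag{28}$$

where $u_0$ is a large constant and $c_\eta$ a small one. In particular $2u\le\theta_A$, and $u/n$ can be taken smaller than any prescribed constant. By (3) and (18),

$$S(u)=O(u^3/n),\qquad S'(u)=O(u^2/n).\tag{29}$$

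### 6.1. A smoothed Euler characteristic

For $N^{-2}\le\epsilon\le1$, consider the Kac-type integral

$$\mathcal N_{u,\epsilon}=\int_{S^2}\iota(z)\,dz,\qquad\iota(z)=\mathbf 1\{\tilde g(z)\ge u\}\,\frac{\mathbf 1\{|\nabla\tilde g(z)|\le\epsilon\sqrt\lambda\}}{\pi\epsilon^2\lambda}\,\det\nabla^2\tilde g(z).$$

**Lemma 12.** *Under (28), $\mathbb E^A\mathcal N_{u,\epsilon}=\mathcal E(u)e^{S(u)}\{1+O(u/n+\epsilon)\}$.*

*Proof.* Take $F$ from Lemma 5 and $\theta=(t,0,\dots,0)$. By (18) we can choose $t\in[u/2,2u]$ with $\mathbb E_\theta F_1=\Lambda'(t)=u$, and then $t=u+O(u^2/n)$. The measure $\mathbb P_\theta$ is invariant under rotations about $z$, so $\mathbb E_\theta F_2=\mathbb E_\theta F_3=0$. By (17), $\bar Y:=Y(\mathbb E_\theta F)=O(u^2/n)$.

By isotropy,

$$\mathbb E^A\mathcal N_{u,\epsilon}=4\pi\lambda\,e^{\Lambda(t)-tu}\,\mathbb E_\theta\Big[e^{-tZ_1}\mathbf 1_{\{Z_1\ge0\}}\frac{\mathbf 1_{\{Z_2^2+Z_3^2\le\epsilon^2\}}}{\pi\epsilon^2}\det\big((u+Z_1)I-\bar Y-Y(Z)\big)\Big].$$

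We make three changes in the last expectation, each at a cost $O(u^2/n)$.

1. Replace the law of $Z$ by $\phi_d$. By Proposition 9, the density part changes by at most $C\varepsilon_\theta u^2/t$. The remaining measure contributes $O(N^{-\infty})$, by Cauchy–Schwarz and $\epsilon\ge N^{-2}$.
2. Delete $\bar Y$. The determinant changes by $O((u^2/n)(u+|Z|))$, and integration in $Z_1$ gives a factor $O(1/u)$.
3. Replace $e^{-tZ_1}$ by $e^{-uZ_1}$. The difference is at most $|t-u|Z_1e^{-uZ_1/2}$.

For a standard Gaussian $Z$, Lemma 5 gives $\mathbb E\det(xI-Y(Z))=x^2-1+\lambda^{-1}$. The resulting expectation is therefore

$$\frac{1+O(\epsilon^2)}{2\pi}\,e^{u^2/2}\int_u^\infty(x^2-1+\lambda^{-1})\phi(x)\,dx=(1+O(\epsilon^2))\,\frac{e^{u^2/2}\mathcal E(u)}{4\pi\lambda}.$$

The last fraction has order $u$, so the three changes cause a relative error $O(u/n)$.

It remains to check that $\Lambda(t)-tu+u^2/2=S(u)+O(u/n)$. For $q=2$ this holds with no error. For $q\ge3$, put $\Delta=|\operatorname{cum}_3F_1|u^2+u^3/n^2$. By (18), $t-u=O(\Delta)$, and

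$$\Lambda(t)-tu+\frac{u^2}2=\frac{(t-u)^2}2+S(t)+O\Big(\frac{u^5}{n^3}\Big)=S(u)+O\Big(\Delta^2+\frac{u^5}{n^3}\Big).$$

If $q=3$, then $\operatorname{cum}_3F_1=0$ by symmetry, and $u^2\le Cn$. If $q\ge4$, then $u^3\le Cn$. In both cases the error is $O(u/n)$. ∎

### 6.2. The shape of a high excursion

As in the Gaussian theory [TTA], a high excursion set is a single small cap unless some linear functional of the field is atypically large.

Fix a small constant $c_1>0$, to be specified in the proof of Lemma 14. Let $\mathcal B_z$ be the event that $\tilde g(z)\ge u$ and at least one of the following occurs:

(i) $\|\tilde g\|_\infty>2u$;

(ii) the matrix $Y$ at $z$ has operator norm greater than $u/2$;

(iii) $\tilde g(z')\ge u$ for some $z'$ with $\operatorname{dist}_*(z,z')\ge c_1/L$.

**Lemma 13.** *Under (28), there is $c_2=c_2(\eta)>0$ such that*
$$\mathbb P^A(\mathcal B_z)+\mathbb P^A(\|\tilde g\|_\infty>2u)\le Ce^{-(1+c_2)u^2/2}.$$

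*Proof.* Let $\sigma<c_1/2$ be small. By (19), an admissible $X$ of variance at most $1$ satisfies

$$\mathbb P^A(X\ge v)\le2e^{-(1-\sigma)v^2/2},\qquad0\le v\le2u .$$

Let $\mathcal Z$ be a maximal $\sigma/L$-separated subset of $S^2$. It has at most $C_\sigma L^2$ points.

If (i) holds, then $|\tilde g|\ge2(1-\sigma)u$ somewhere on $\mathcal Z$. This has measure at most $C_\sigma L^2e^{-2(1-\sigma)^3u^2}$.

If $F_1\ge u$ and (ii) holds, then $|F_i|\ge cu$ for some $i\ge4$, where $c\le1$ does not depend on $\sigma$. So one of the unit-variance variables $(F_1\pm cF_i)/\sqrt{1+c^2}$ is at least $u\sqrt{1+c^2}$. This has measure at most $Ce^{-(1-\sigma)(1+c^2)u^2/2}$.

Suppose that $\tilde g(z)\ge u$, that (iii) holds and that (i) fails. By Bernstein's inequality there is $z''\in\mathcal Z$ with

$$\operatorname{dist}_*(z,z'')\ge c_1/(2L),\qquad\tilde g(z)+\tilde g(z'')\ge2(1-\sigma)u .$$

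If $\Gamma(z,z'')\le\gamma$ with $\gamma\ge0$, the last event has measure at most $2e^{-(1-\sigma)^3u^2/(1+\gamma)}$. By Lemma 4 we may always take $\gamma=1-c$, with $c$ independent of $\sigma$. We may take $\gamma=\sigma$ for all but $C_\sigma$ points of $\mathcal Z$, because $\Gamma(z,\cdot)$ is $L$-Lipschitz and $\int\Gamma^2\le CL^{-2}$. The total is at most

$$C_\sigma e^{-(1-\sigma)^3u^2/(2-c)}+C_\sigma L^2e^{-(1-\sigma)^3u^2/(1+\sigma)}.$$

By (28), $L^2\le e^{(1-c')u^2/2}$ with $c'=c'(\eta)>0$. Choosing $\sigma$ small completes the proof. ∎

**Lemma 14.** *Under (28), there is $c_3=c_3(\eta)>0$ such that, for all sufficiently small $\epsilon\ge N^{-2}$,*

$$m(1-C\epsilon)\,\mathbb P^A(M\ge u+\epsilon)-W\le\mathbb E^A\mathcal N_{u,\epsilon}\le m(1+C\epsilon)\,\mathbb P^A(M\ge u)+W,$$

*where $W=CL^2u^2\epsilon^{-2}e^{-(1+c_3)u^2/2}$.*

*Proof.* Call $z$ *good* if $\tilde g(z)\ge u$ and $\mathcal B_z$ does not occur.

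Suppose first that a good point $z$ exists. Then $\nabla^2\tilde g(z)\le-\frac12\lambda uI$ and $\|\nabla^3\tilde g\|_\infty\le CL^3u$. Since $\lambda\asymp L^2$, we can fix $c_1$ so that $\nabla^2\tilde g\le-\frac14\lambda uI$ on the cap $\mathcal C$ of radius $2c_1/L$ about $z$.

The excursion set lies in the concentric cap of radius $c_1/L$, together with its antipodal copy when $m=2$. That cap therefore contains a global maximum point $z_*$. By concavity, the set

$$\mathcal R=\{z'\in\mathcal C:\ |\nabla\tilde g(z')|\le\epsilon\sqrt\lambda\}$$

lies within distance $4\epsilon/(u\sqrt\lambda)$ of $z_*$, and $\tilde g\ge M-\epsilon$ on it.

Let $H=\nabla^2\tilde g(z_*)$, and use normal coordinates $x$ at $z_*$. For $|x|\le8\epsilon/(u\sqrt\lambda)$, Taylor's formula gives

$$|\nabla\tilde g|=|Hx|\,(1+O(\epsilon)),\qquad\det\nabla^2\tilde g=\det H\,(1+O(\epsilon)).$$

The area element there is $(1+O(\epsilon))\,dx$. So $\mathcal R$ lies between the two ellipses $|Hx|\le(1\pm C\epsilon)\epsilon\sqrt\lambda$, and

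$$\int_{\mathcal R}\det\nabla^2\tilde g=\pi\epsilon^2\lambda\,(1+O(\epsilon)).$$

Hence $0\le\mathcal N_{u,\epsilon}\le m(1+C\epsilon)$. If $M\ge u+\epsilon$, then also $\mathcal N_{u,\epsilon}\ge m(1-C\epsilon)$.

Suppose next that there is no good point. Then $|\mathcal N_{u,\epsilon}|\le\int|\iota(z)|\mathbf 1_{\mathcal B_z}dz$. If $M\ge u+\epsilon$ and $\|\tilde g\|_\infty\le2u$, the excursion set contains a cap of radius $\epsilon/(2uL)$. In this case, therefore,

$$\mathbf 1\{M\ge u+\epsilon\}\le\mathbf 1\{\|\tilde g\|_\infty>2u\}+CL^2u^2\epsilon^{-2}\int\mathbf 1_{\mathcal B_z}\,dz .$$

Finally, $|\iota(z)|\le CL^2\epsilon^{-2}|F|^2$, and all moments of $F$ are bounded by hypercontractivity. Take expectations, and apply Lemma 13 together with Hölder's inequality, with an exponent close to $1$ on $\mathbf 1_{\mathcal B_z}$. ∎

### 6.3. The main theorem

**Theorem 15.** *Assume Conditions 1 and 2, and fix $q\ge2$ and $\eta\in(0,1)$. Let $S_j$, $u_j^*$ and $I_j$ be given by (3), (4) and (5). There are constants $c,C,c_\eta>0$ such that the following holds for all large $j$.*

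*(a) Put $\bar u_j=c_\eta n$ if $q=2$, and $\bar u_j=(1-\eta)u_j^*$ if $q\ge3$. For $\max\{1,(2+\eta)\sqrt{\log L}\}\le u\le\bar u_j$,*

$$\left|\frac{m\,\mathbb P(M_j>u)}{\mathcal E_j(u)\,e^{S_j(u)}}-1\right|\le C\Big(\frac un+e^{-cu^2}\Big).$$

*(b) If $q\ge3$, then $u_j^*\asymp n^{1/(q-1)}$, and for every $c_0>0$,*

$$\lim_{j\to\infty}\ \sup_{u\ge c_0u_j^*}\left|\frac{\log\mathbb P(M_j>u)}{I_j(u)}+1\right|=0 .$$

*In particular, $\mathbb P(M_j>u)\ge e^{cu^2}\mathcal E_j(u)$ for all $u\ge(1+\eta)u_j^*$.*

*Proof.* Part (b) follows from Proposition 10 with $\delta_1=0$, from Lemma 6, and from $\log\lambda=o((u^*)^2)$.

For (a), suppose first that $u\le u_0+1$. Then $L$ is bounded and $\mathcal E(u)e^{S(u)}\asymp1$, so the claim holds with a large $C$.

Now let $u>u_0+1$, and take $\epsilon=\max\{N^{-2},e^{-c_3u^2/8}\}$. Apply Lemmas 12 and 14 at the levels $u\pm\epsilon$, which satisfy (28). By (29), this change of level multiplies $\mathcal Ee^S$ by $1+O(u\epsilon)$. Also

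$$\mathcal E(u)e^{S(u)}\ge cL^2e^{-u^2/2-Cu^3/n},\tag{30}$$

so $W\le Ce^{-cu^2}\mathcal E(u)e^{S(u)}$ when $u/n$ is small. We obtain

$$m\,\mathbb P^A(M>u)=\mathcal E(u)e^{S(u)}\{1+O(u/n+e^{-cu^2})\}.$$

For $q=2$ this is the assertion, since $\mathbb P^A=\mathbb P$.

For $q\ge3$ we have

$$0\le\mathbb P(M>u)-\mathbb P^A(M>u)\le\mathbb P(M>u,\ \|\xi\|_\infty>A).$$

By (30), it suffices to bound the right side by $Ce^{-(1+c)u^2/2}$.

If $u\le A/4$, a union bound over $\mathcal X$ gives $\mathbb P(\|\xi\|_\infty>A)\le CN^2e^{-A^2/8}\le Ce^{-u^2}$.

If $A/4<u\le(1-\eta)u^*$, then $a=(nu)^{1/q}\asymp A$. Choose a constant $\delta_1>0$ with $2\delta_1a\le A$. For $r\ge\delta_1a$ we have $\omega r^q\ge cu$, so (14) gives $J_u(r)\ge(1+c)u^2/2$. The required bound now follows from (22). ∎

**Remark 16.** For $q\ge3$ we have $S_j(u)=o(u^2)$ whenever $u=O(u_j^*)$. So part (b) shows that $1-\eta$ cannot be replaced by $1+\eta$ in part (a).

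If $L\to\infty$, then $\mathcal E_j(u)e^{S_j(u)}\to\infty$ at $u=2\sqrt{\log L}$. So $2+\eta$ cannot be replaced by $2$.

The theorem does not describe the window $u\sim2\sqrt{\log L}$, or the levels above $c_\eta n$ when $q=2$. For $u\sim u_j^*$ and beyond, it gives logarithmic asymptotics only.

We finish by finding how far the uncorrected formula holds in the original setting of [MV].

**Corollary 17.** *Let $K$ be fixed and let $u_j\to\infty$. Then $m\,\mathbb P(M_j>u_j)/\mathcal E_j(u_j)\to1$ in the following ranges:*

- *$u_j=o(B^{j/3})$, if $q\in\{2,4\}$;*
- *$u_j=o(B^{j/2})$, if $q=3$;*
- *$u_j\le(1-\eta)u_j^*\asymp B^{j/(q-1)}$, if $q\ge5$.*

*For small $c>0$, the convergence fails at $cB^{j/3}$, $cB^{j/2}$ and $(1+\eta)u_j^*$ respectively. In the first case this last assertion assumes $\int_{-1}^1K^3\neq0$.*

*Proof.* Here $n\asymp N$. In each of the three ranges $S_j(u_j)\to0$, so Theorem 15(a) gives the convergence. The failure for $q\ge5$ is Theorem 15(b). For the other cases we need lower bounds on the cumulants.

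For even $q$, let $\mathcal K$ be the operator with kernel $\rho^{q/2}$. It is nonnegative, with trace $4\pi$ and rank $O(N^2)$, so $\operatorname{tr}\mathcal K^3\ge cN^{-4}$. The diagram formula gives

$$\operatorname{cum}_3\tilde g(z)=\Big(\frac{n\,q!}{(q/2)!}\Big)^3\iiint\prod_{i=1}^3w_z(y_i)\,\{\rho(y_1,y_2)\rho(y_2,y_3)\rho(y_3,y_1)\}^{q/2}\,dy_1dy_2dy_3 .$$

Replace $w_z(y_2)$ and $w_z(y_3)$ by $w_z(y_1)$. By (11), the integral equals $(4\pi)^{-1}\operatorname{tr}\mathcal K^3\int w_z^3+O(N^{-5})$. Hence $|\operatorname{cum}_3\tilde g(z)|\asymp N^{-1}$ when $\int K^3\ne0$.

For $q=3$, write $\tilde g(z)$ as a multiple Wiener–Itô integral with symmetric kernel $f$. Then $\operatorname{cum}_4\tilde g(z)\ge c\|f\otimes_2f\|^2$ [NP2, Lemma 5.2.4]. The contraction $f\otimes_2f$ is a nonnegative operator on $\mathcal H$ with trace $1/6$. So $\operatorname{cum}_4\tilde g(z)\ge c/\dim\mathcal H\ge cN^{-2}$.

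In both cases $|S_j|$ stays bounded away from zero at the stated level, and Theorem 15(a) applies there. ∎

## Appendix

*Proof of Lemma 3.* The upper bound follows from (11).

For the lower bound, note that $\rho$ has nonnegative Legendre coefficients. By Condition 1 and the continuity of $b$, they are at least $c/N$ on some interval of integers $\mathcal I=[a_1N,a_2N]$ with $0<a_1<a_2<2a_1$.

The linearization formula [AAR, Section 6.8] reads $P_kP_l=\sum_pG_{kl}^pP_p$. If $2s=k+l+p$ is even and $k,l,p$ satisfy the triangle inequalities, then

$$G_{kl}^p=\frac{2p+1}{2s+1}\,\frac{\alpha_{s-k}\,\alpha_{s-l}\,\alpha_{s-p}}{\alpha_s},\qquad\alpha_i=4^{-i}\binom{2i}i\asymp(1+i)^{-1/2}.$$

Otherwise $G_{kl}^p=0$. Thus $G_{kl}^p\ge0$ and $\sum_pG^p_{kl}=1$. Also $G_{kl}^p\ge c/N$ for $k,l,p\in\mathcal I$ with even sum.

By induction, each fixed positive power of $\rho$ has nonnegative Legendre coefficients, and they are at least $c/N$ on $\mathcal I$. Indeed, at each step a coefficient indexed by $\mathcal I$ receives at least $cN^2$ contributions, each of size at least $cN^{-3}$. Writing $\rho^q=\rho^{q-1}\rho$, we get

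$$\gamma_\ell\ge\frac c{N^2}\sum_{k,p\in\mathcal I}\int_{S^2}P_kP_\ell P_p=\frac c{N^2}\sum_{k,p\in\mathcal I}\frac{4\pi\,G_{k\ell}^p}{2p+1}\ge\frac{c'}{N^3}\,\#\{k:[k-\ell,k+\ell]\subset\mathcal I\}.$$

Since $\ell\le L=o(N)$, the last set has at least $cN$ elements. ∎
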